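# Random graphs with forbidden vertex degrees at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grimmett and Janson determined, up to a factor $e^{o(n)}$, the probability that all degrees of $G(n,p)$ lie in a fixed set $S$ when $np\to\lambda\in(0,\infty)$. We determine this probability up to a factor $1+o(1)$, uniformly over all $p$ and all $S\subseteq\{0,\dots,n-1\}$. The only hypothesis is a parity condition, which is vacuous for even $n$. We also approximate the conditioned degree sequence in total variation by an explicit mixture of i.i.d. sequences conditioned to have even sum. The results hold for arbitrary nonnegative degree weights. As applications we answer two questions of Grimmett and Janson.

## 1. Introduction

An *$S$-graph* is a graph whose degrees all lie in $S$. Let $G_{n,p;S}$ be $G(n,p)$ conditioned on being an $S$-graph, and let $\pi(G)$ be the empirical degree distribution of $G$.

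### 1.1 Previous results

Fix $S$, let $np\to\lambda\in(0,\infty)$, and put
$$\phi(\mu)=\sum_{k\in S}\frac{\mu^k}{k!},\qquad \psi(\mu)=\log\phi(\mu)-\frac{\mu^2}{2\lambda}.$$
Grimmett and Janson [6, Theorems 2.1 and 4.3] proved that if $\psi$ has a unique maximiser $\hat\mu\ge0$, then
$$\mathbb P(G(n,p)\text{ is an $S$-graph})=e^{n(\psi(\hat\mu)-\lambda/2)+o(n)}.$$
They also proved that $\pi(G_{n,p;S})$ converges to $\mathrm{Po}_S(\hat\mu)$, the Poisson law conditioned on $S$. All moments converge, and deviations in total variation have exponentially small probability.

The strongest related results we know are the following.

* **Bounded average degree.** De Panafieu and Ramos [14] count $S$-graphs with $m$ edges asymptotically, for fixed $S$ and $2m/n$ in a compact subset of $(\min S,\max S)$. Mukherjee [13] treats fixed degree weights, under growth conditions, to accuracy $e^{o(n)}$, using the large deviation principles of [3, 5].
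* **Dense graphs.** For an upper bound on the degrees near $np$, Riordan and Selby [15] found the exponential rate, and McKay, Wanless and Wormald [9] found exact asymptotics at $p=1/2$. Chatterjee and Diaconis [4] treat weights given by star counts to accuracy $e^{o(n^2)}$.
* **All densities.** McKay and Wormald [10, 11] and Liebenau and Wormald [7] count graphs with a *nearly regular* degree sequence. This yields a binomial model for degree events of probability $n^{-O(1)}$ [7, 12].

When $S$ and $p$ are arbitrary, the probability of an $S$-graph can be $e^{-cn^2}$ or smaller, and $S$ can allow very irregular graphs. The results above do not cover this generality.

### 1.2 The main theorem

Put $D=n-1$ and $N=\binom n2$. Let $w=(w_0,\dots,w_D)\neq0$ be any nonnegative vector. For $d\in\{0,\dots,D\}^n$ write $w(d)=\prod_iw_{d_i}$ and $m(d)=\frac12\sum_id_i$. Let
$$Z=\sum_G w(d(G)),$$
where $G$ ranges over simple graphs on $[n]$ and $d(G)$ is the degree sequence. When $Z>0$, let $G_w$ be the random graph with probabilities $w(d(G))/Z$.

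Define
$$a_k(t)=\binom Dk w_k\sin^kt\,\cos^{D-k}t,\qquad W(t)=\sum_{k=0}^Da_k(t),\qquad \Lambda=\max_{0\le t\le\pi/2}W(t).$$
For $t\in[0,\pi/2]$ with $W(t)>0$, which includes all interior points, put
$$P_t(k)=\frac{a_k(t)}{W(t)},\qquad R(t)=2+\frac{(\log W)''(t)}{D},\qquad H(t)=e^{(1-R(t)^2)/4}.$$
Let $\kappa=\big(\int_0^{\pi/2}\cos^{2N}t\,dt\big)^{-1}\sim n\sqrt{2/\pi}$, and set
$$M(t)=\frac{W(t)^n+W(-t)^n}{2}\,H(t),\qquad \widehat Z=\kappa\int_0^{\pi/2}M(t)\,dt .$$
Let $Q$ be the law of the following sequence. Choose $t$ with density $\kappa M(t)/\widehat Z$, and then take $n$ independent samples from $P_t$, conditioned to have even sum.

The parity condition is:

**(P)** Either $n$ is even, or $P_t(2\mathbb Z)\ge1/n$ for every $t\in(0,\pi/2)$ with $W(t)^n\ge n^{-2}\Lambda^n$.

Some such condition is needed, since $Z=0$ if $n$ is odd and $w$ is supported on odd integers.

**Theorem 1.** *The following hold as $n\to\infty$, uniformly over all $w$ satisfying (P). The constants $c,C>0$ are absolute.*

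**(a)** $Z=(1+o(1))\widehat Z$.

**(b)** $c\Lambda^n\le Z\le Cn\Lambda^n$.

**(c)** *For every sequence $\omega_n\to\infty$,*
$$\sum_{d:\ \omega_n\le m(d)\le N-\omega_n}\big|\mathbb P(d(G_w)=d)-Q(d)\big|\to0 .$$
*In particular, the total variation distance between the law of $d(G_w)$ and $Q$ tends to $0$ whenever the numbers of edges and non-edges of $G_w$ tend to infinity in probability.*

**(d)** *Let $\tau=\arcsin\sqrt{e(G_w)/N}$, and let $d_K$ be the Kolmogorov distance. For all $0<\eta\le1$,*
$$\mathbb P\Big(W(\tau)<e^{-\eta^2}\Lambda\ \text{ or }\ d_K(\pi(G_w),P_\tau)>\eta\Big)\le Cn^3e^{-\eta^2n}.$$

**(e)** *With probability $1-O(n^{-10})$, every degree of $G_w$ is within $C(\sqrt{\bar d\log n}+\log n)$ of its average degree $\bar d$.*

Both bounds in (b) have the best possible order. For $w=(1,0,\dots,0)$ we have $Z=\Lambda=1$. For odd $n$, define $w$ by $\sum_k\binom Dkw_kx^ky^{D-k}=(x^2+y^2)^{D/2}$. Then $W\equiv1$, and (a) gives $Z\sim\sqrt{\pi/2}\,e^{-3/4}n$.

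### 1.3 Forbidden degrees

Put $q=1-p$ and $w_k=\mathbf 1_S(k)\,p^{k/2}q^{(D-k)/2}$. Then $Z$ is the probability that $G(n,p)$ is an $S$-graph, and $G_w=G_{n,p;S}$. Let $B_p$ be the $\mathrm{Bin}(D,p)$ mass function, and let $t_p=\arcsin\sqrt p$. With $\rho=\sin^2t$,
$$W(t)=\sum_{k\in S}\sqrt{B_p(k)B_\rho(k)}\le\cos^D(t-t_p).\tag{1.1}$$

**Corollary 2.** *Theorem 1 applies to $G_{n,p;S}$ for all $p\in(0,1)$ and all nonempty $S\subseteq\{0,\dots,n-1\}$, subject to (P) when $n$ is odd. In particular, uniformly,*
$$\mathbb P(G(n,p)\text{ is an $S$-graph})^{1/n}=\Big(1+O\Big(\frac{\log n}n\Big)\Big)\max_{0\le\rho\le1}\sum_{k\in S}\sqrt{B_p(k)B_\rho(k)} .$$

Section 6 specialises to fixed $S$ and $np\to\lambda$. There we recover the theorem of Grimmett and Janson, remove its uniqueness hypothesis, and answer two of their questions.

### 1.4 Method

The proof combines the known enumeration of nearly regular graphs with two further ingredients. One is an upper bound on the number of graphs with an *arbitrary* degree sequence (Proposition 4). The other is the observation that the definition of $\Lambda$ alone forces strong tail bounds on $a_k(t)/\Lambda$. These tail bounds absorb the loss in Proposition 4.

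Mixtures of binomial sequences go back to McKay and Wormald [12]. The switching in Lemma 6 is the standard one, used in [7]. The sum $Z$ is the subgraph counting polynomial of $K_n$ in the sense of [2]. Maxima of trigonometric polynomials like $W$ occur as Bethe approximations at fixed degree in [1].

Throughout, $n$ is sufficiently large, and in Sections 2–5 the constants $c,C$ are absolute.

## 2. Nearly regular degree sequences

For $\rho\in(0,1)$ and $0\le x\le D$, put
$$\sigma^2=D\rho(1-\rho),\qquad v=n\sigma^2,\qquad I_\rho(x)=D\,\mathrm{KL}(x/D\,\|\,\rho),$$
where $\mathrm{KL}(y\|\rho)=y\log\frac y\rho+(1-y)\log\frac{1-y}{1-\rho}$. Both $I_\rho$ and $I_\rho'$ vanish at $D\rho$. The second derivative $I_\rho''(x)=D/(x(D-x))$ is at least $4/D$, and at least $1/(\sigma^2+|x-D\rho|)$. Hence, with $\delta=x-D\rho$,
$$I_\rho(x)\ge\frac{2\delta^2}{D},\qquad I_\rho(x)\ge\min\Big\{\frac{\delta^2}{4\sigma^2},\frac{|\delta|}4\Big\}.\tag{2.1}$$

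Let $\mathcal D_m$ be the set of $d\in\{0,\dots,D\}^n$ with sum $2m$. For $d\in\mathcal D_m$ we take $\rho=m/N$, $\bar d=D\rho$ and $\delta_i=d_i-\bar d$. Let $g(d)$ be the number of graphs with degree sequence $d$, and define
$$\tilde g(d)=\gamma_m\prod_i\binom D{d_i},\qquad f(d)=\frac{g(d)}{\tilde g(d)},$$
where
$$\gamma_m=\frac{\binom Nm}{\binom{2N}{2m}}=\frac{(2m-1)!!\,(2N-2m-1)!!}{(2N-1)!!}=\kappa\int_0^{\pi/2}\sin^{2m}t\,\cos^{2N-2m}t\,dt.\tag{2.2}$$
The last equality is the beta integral. Since $1\le(2j-1)!!/(2j/e)^j\le\sqrt2$,
$$\tfrac12\rho^m(1-\rho)^{N-m}\le\gamma_m\le2\rho^m(1-\rho)^{N-m}.\tag{2.3}$$
The function $f$ is invariant under complementation, $d_i\mapsto D-d_i$.

For $0<m<N$ put $r(d)=\sum_i\delta_i^2/(D\sigma^2)$. We use two published results.

**(LW)** [7, Conjecture 1.2 and Corollary 1.5], completing [10, 11]. There is an absolute $\varepsilon_0>0$ with the following property. Write $d_*=\min\{\bar d,D-\bar d\}$. If $d\in\mathcal D_m$, $nd_*\to\infty$ and $\max_i|\delta_i|=o(n^{\varepsilon_0}\sqrt{d_*})$, then $f(d)\sim e^{(1-r(d)^2)/4}$.

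**(McK)** [8]. If $d\in\mathcal D_m$, $m\to\infty$ and $\max_i d_i^4=o(m)$, then
$$g(d)\sim\frac{(2m-1)!!}{\prod_id_i!}\,e^{-\xi/2-\xi^2/4},\qquad\xi=\frac1{2m}\sum_id_i(d_i-1).$$

The configuration model also gives $g(d)\le(2m-1)!!/\prod_i d_i!$ for every $d\in\mathcal D_m$.

Call $d\in\mathcal D_m$ *tame* if
$$\max_i|\delta_i|\le K:=(1+\sigma)\log^4n .$$
The two sequences with $m\in\{0,N\}$ are tame and have $f=1$.

**Lemma 3.** *(i) Every tame $d$ has $f(d)\le2$.*

*(ii) If $d\in\mathcal D_m$, $v\to\infty$ and $\max_i|\delta_i|\le(1+\sigma)\log^2v$, then $d$ is tame and $f(d)=e^{(1-r(d)^2)/4}+o(1)$.*

*Proof.* Tameness in (ii) follows from $v\le n^2$. By complementation assume $\rho\le1/2$. If $\bar d\ge\log^{-5}n$, then $K\le2\sqrt{\bar d}\log^7n$, and (LW) gives both claims.

Otherwise $m=o(n)$ and $\max d_i\le3\log^4n$, so $\sum d_i^2=o(n)$. The products $\prod_i D(D-1)\cdots(D-d_i+1)$ and $\prod_{j=1}^m(2N-2j+1)$ are then both $(1+o(1))D^{2m}$. Hence
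$$\tilde g(d)\sim\frac{(2m-1)!!}{\prod_id_i!}.\tag{2.4}$$
The configuration bound now gives (i).

In (ii) we have $v\le2m$ and $\max d_i=O(\log^2m)$, so (McK) gives $f(d)\sim e^{(1-(1+\xi)^2)/4}$. Finally,
$$r(d)=\frac{n}{D(1-\rho)}(\xi+1-\bar d)=1+\xi+o(1),$$
and $r\mapsto e^{(1-r^2)/4}$ is bounded and Lipschitz. ∎

## 3. An upper bound for every degree sequence

The ratio $f$ is not bounded in general: the star $d=(D,1,\dots,1)$ has $f(d)=(e/2)^{n+o(n)}$. We show that any excess can be charged to the exceptional degrees. Put $L=\log^2n$ and
$$\Omega_\rho(k)=\begin{cases}e^{I_\rho(k)/4}&\text{if }I_\rho(k)>L,\\1&\text{otherwise.}\end{cases}$$

**Proposition 4.** *For all $0<m<N$ and all $d\in\mathcal D_m$,*
$$f(d)\le2\prod_{i}\Omega_\rho(d_i).$$

We need two lemmas.

**Lemma 5.** *Every $d\in\mathcal D_m$ has $f(d)\le n^{2n}$.*

*Proof.* Assume $g(d)>0$. Let $h$ be the binary entropy function and $y_i=d_i/D$. For $i\ne j$, let $p_{ij}$ be the probability of the edge $ij$ in a uniformly random graph with degrees $d$. Put $p_{ii}=y_i$, so that row $i$ of the symmetric matrix $(p_{ij})$ has mean $y_i$. Subadditivity of entropy gives $\log g(d)\le\frac12\sum_{i,j}h(p_{ij})$.

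Let $U,V$ be independent and uniform on $[n]$, and given them let $X$ be Bernoulli$(p_{UV})$. Since $U$ and $V$ are independent, mutual information satisfies
$$\mathrm I(X;U,V)=\mathrm I(X;U)+\mathrm I(X,U;V)\ge\mathrm I(X;U)+\mathrm I(X;V).$$
This says that $n^{-2}\sum_{i,j}h(p_{ij})\le\frac2n\sum_ih(y_i)-h(\rho)$. Therefore
$$\log g(d)\le D\sum_ih(y_i)-Nh(\rho)+n.$$
On the other hand, (2.3) and $\binom Dk\ge e^{Dh(k/D)}/n$ give
$$\log\tilde g(d)\ge D\sum_ih(y_i)-Nh(\rho)-n\log n-\log2.$$
Subtracting proves the lemma. ∎

For distinct vertices $a,b$ of a graph, let $s_{ab}$ be their number of common neighbours, plus one if they are adjacent. Counting walks from $a$ gives
$$\sum_{b\ne a}s_{ab}=\sum_{i\sim a}d_i.\tag{3.1}$$

**Lemma 6.** *Suppose $g(d)>0$, $d_a=k$ and $d_b=j\ge k+2$. Let $d'=d+e_a-e_b$. Let $\bar s_{ab}$ be the mean of $s_{ab}$ over graphs with degrees $d$, and put*
$$\Phi(s)=\frac{j-s}{k+1-s},\qquad s_0=\frac{j(k+1)}n .$$
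*Then $g(d')>0$ and*
$$\frac{f(d)}{f(d')}\le\frac{\Phi(s_0)}{\Phi(\bar s_{ab})}\le\frac{n-k-1}{n-j}.$$

*Proof.* Let $g_s(d)$ count the graphs with degrees $d$ and $s_{ab}=s$; necessarily $s\le k$. In such a graph there are $j-s$ vertices $i\ne a$ adjacent to $b$ but not to $a$. Replacing $bi$ by $ai$ gives a graph with degrees $d'$ and the same $s_{ab}$. Each graph counted by $g_s(d')$ arises in exactly $k+1-s$ ways. Thus $g_s(d')=\Phi(s)g_s(d)$ for $s\le k$.

The function $\Phi$ is increasing and convex on $[0,k+1)$, so Jensen's inequality gives $g(d')\ge\Phi(\bar s_{ab})g(d)$. Also
$$\frac{\tilde g(d')}{\tilde g(d)}=\frac{j(n-k-1)}{(k+1)(n-j)}=\Phi(s_0).$$
This proves the first inequality. The second follows from $\Phi(\bar s_{ab})\ge\Phi(0)$. ∎

*Proof of Proposition 4.* Fix $\rho_0\in(0,1/8)$ such that
$$\mathrm{KL}(y\|\rho)\ge192(y-\rho)^2\qquad(0\le y\le1,\ 0<\rho\le\rho_0).\tag{3.2}$$
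Such a $\rho_0$ exists. If $y,\rho\le1/384$, the second derivative in $y$ is at least $384$ between $y$ and $\rho$. If $y>1/384$, then $\mathrm{KL}(y\|\rho)\ge\frac1{384}\log\frac1\rho-\log2$.

**Case 1: $\min\{\rho,1-\rho\}\le\rho_0$.** Assume $\rho\le\rho_0$ and $g(d)>0$. While the sequence is not tame, move one unit from a largest entry $j$ to a smallest entry $k$. The sum of squares decreases, so the process ends at a tame sequence, where $f\le2$.

Put $u(x)=\big|\log\frac{n-x}{n-\bar d}\big|$. By Lemma 6, one step decreases $\log f$ by at most $u(j)+u(k)$. We have $u(x)\ge|x-\bar d|/n$ on $[0,D]$, and $u(x)\le2|x-\bar d|/n$ on $[0,n/2]$.

Let $x$ be whichever of $j,k$ is farther from $\bar d$, so that $|x-\bar d|>K$. The other is at most $2\bar d\le n/2$. Hence $u(j)+u(k)\le3u(x)$. Charge this amount to the coordinate with value $x$.

A coordinate within $K$ of $\bar d$ remains so, and any other coordinate moves only towards $\bar d$. Thus coordinate $i$ is charged only if initially $|\delta_i|>K$, and then at most once for each integer $x$ between $\bar d$ and $d_i$ with $|x-\bar d|>K$.

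If $d_i\le n/2$, its total charge is at most $6\delta_i^2/n$. If $d_i>n/2$, it is at most
$$3\sum_{x=0}^{n-1}\log\frac n{n-x}\le3n\le\frac{48\delta_i^2}n.$$
By (3.2), the charge is at most $I_\rho(d_i)/4$ in both cases. By (2.1), $|\delta_i|>K$ implies $I_\rho(d_i)\ge\frac14\log^4n>L$. This proves Case 1.

**Case 2: $\rho_0\le\rho\le1-\rho_0$.** Write $I=I_\rho$ and $\ell(x)=\frac14(I(x)-L)_+$, so that $e^{\ell}\le\Omega_\rho$. Let $d$ maximise
$$F(d)=f(d)\exp\Big(-\sum_i\ell(d_i)\Big)$$
over $\mathcal D_m$. It suffices to show that $F(d)\le2$. Suppose not. Then $g(d)>0$, and $d$ is not tame, by Lemma 3.

Lemma 5 gives $\sum\ell(d_i)\le2n\log n$, so $\sum I(d_i)\le2nL$. By (2.1), $\sum\delta_i^2\le n^2\log^2n$. Hence $\sum|\delta_i|=o(n^2)$, and the set
$$B=\{b:|\delta_b|\le\sqrt n\log^2n\}$$
contains all but $o(n)$ vertices.

Choose $a$ with $|\delta_a|>K$. By complementation we may assume that $k:=d_a=\bar d-\Delta$, where $\Delta>K\ge c\sqrt n\log^4n$. For $b\in B$ put $j=d_b$ and $d'=d+e_a-e_b$. Then $j-k\sim\Delta$, and each of $j$, $n-j$ and $n-k-1$ is at least $\rho_0n/2$.

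Let $\Gamma=\sum\ell(d_i)-\sum\ell(d_i')$. By (2.1), both $I(k)$ and $I(k+1)$ exceed $L$. By convexity, coordinate $a$ contributes at least $\frac14|I'(k+1)|\ge(\Delta-1)/D$ to $\Gamma$. Coordinate $b$ contributes $O(n^{-1/2}\log^2n)=o(\Delta/n)$. Therefore
$$\Gamma\ge\tfrac18|I'(k+1)|\ge\frac{\Delta}{3n}.\tag{3.3}$$
We now find $b\in B$ with $\log(f(d)/f(d'))<\Gamma$. This gives $F(d')>F(d)$, a contradiction. Fix $\varepsilon\in(0,1/4)$ with $\frac18\log\frac{\rho_0}{4\varepsilon}>\log\frac2{\rho_0}$.

Suppose first that $k\le\varepsilon n$. Then
$$|I'(k+1)|=\log\frac{\rho(D-k-1)}{(1-\rho)(k+1)}\ge\log\frac{\rho_0}{4\varepsilon}.$$
For any $b\in B$, Lemma 6 and (3.3) give $\log(f(d)/f(d'))\le\log(2/\rho_0)<\Gamma$.

Suppose instead that $k>\varepsilon n$. By (3.1), $\sum_{b\neq a}\bar s_{ab}\ge k\bar d-\sum|\delta_i|=k\bar d-o(n^2)$. The vertices outside $B$ contribute $o(n^2)$ to this sum. So some $b\in B$ satisfies
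$$\bar s_{ab}\ge\rho k-o(n)\ge s_0-o(n).$$
For $0\le s\le s_0$ we have $j-s\ge j(n-k-1)/n\ge cn$ and $k+1-s\ge(k+1)(n-j)/n\ge cn$. Hence on this interval
$$(\log\Phi)'(s)=\frac{j-k-1}{(j-s)(k+1-s)}=O(\Delta/n^2).$$
Lemma 6 gives
$$\log\frac{f(d)}{f(d')}\le(s_0-\bar s_{ab})_+\cdot O(\Delta/n^2)=o(\Delta/n),$$
which is less than $\Gamma$ by (3.3). ∎

## 4. Reduction to an integral

Theorem 1 is invariant under scaling $w$, so **assume $\Lambda=1$ in Sections 4 and 5.** By homogeneity,
$$\sum_k\binom Dkw_kx^ky^{D-k}\le(x^2+y^2)^{D/2}\qquad(x,y\ge0).$$
Take $x=e^s\sin t$ and $y=\cos t$, and write $\rho=\sin^2t$. This gives
$$\sum_ka_k(t)e^{sk}\le(1-\rho+\rho e^{2s})^{D/2}\qquad(s\in\mathbb R).\tag{4.1}$$
Keeping one term and optimising over $s$, we obtain, for $0<t<\pi/2$,
$$a_k(t)\le e^{-I_\rho(k)/2},\qquad\text{and}\qquad a_k(t)\le(eD\rho/k)^{k/2}\quad(k\ge1).\tag{4.2}$$

Let $t_m=\arcsin\sqrt{m/N}$. Define $\hat a_{m,k}=a_k(t_m)\Omega_{m/N}(k)$, with $\Omega\equiv1$ when $m\in\{0,N\}$, and put $\widehat W_m=\sum_k\hat a_{m,k}$. Proposition 4 and (2.3) give
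$$g(d)w(d)\le4\prod_i\hat a_{m,d_i}\qquad(d\in\mathcal D_m).\tag{4.3}$$
By (4.2), $\hat a_{m,k}\le e^{-I_{m/N}(k)/4}$ for $0<m<N$. Hence, for all $m$,
$$0\le\widehat W_m-W(t_m)\le\zeta:=ne^{-L/4}.\tag{4.4}$$
Note that $\zeta$ is smaller than every power of $n$.

Summing (4.3) over $m$, over the choice of an exceptional vertex, and over its degree, we obtain for all $y>0$
$$\sum_{0<m<N}\ \sum_{d\in\mathcal D_m:\ \max_iI_{m/N}(d_i)\ge y}g(d)w(d)\le Cn^4e^{-y/4}.\tag{4.5}$$
By (2.1), the sequences that are not tame therefore contribute $O(n^{-10})$ to $Z$.

Let $f_0(d)=f(d)$ if $d$ has even sum and is tame, and $f_0(d)=0$ otherwise. Then $0\le f_0\le2$. By (2.2), $\tilde g(d)w(d)=\kappa\int_0^{\pi/2}\prod_ia_{d_i}(t)\,dt$. Thus
$$Z=\kappa\int_0^{\pi/2}T(t)\,dt+O(n^{-10}),\qquad T(t):=\sum_df_0(d)\prod_ia_{d_i}(t).\tag{4.6}$$
For comparison, $M(t)=H(t)\sum_d\mathbf 1_{\rm even}(d)\prod_ia_{d_i}(t)$, where $\mathbf 1_{\rm even}$ indicates even sum. Both $T$ and $M$ lie between $0$ and $2W^n$. We measure errors against
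$$J=\kappa\int_0^{\pi/2}W(t)^n\,dt .$$

From now on $\rho=\sin^2t$, and $\sigma,v$ are the corresponding quantities from Section 2. Let $X\sim P_t$ and $Y=X-D\rho$. Differentiation, using $\frac d{dt}\mathbb EX=\operatorname{Var}X/(\sin t\cos t)$, gives
$$(\log W)'(t)=\frac{\mathbb EY}{\sin t\cos t},\qquad R(t)=\frac{\operatorname{Var}Y-(1-2\rho)\mathbb EY}{\sigma^2}.\tag{4.7}$$
The reflection $w_k\mapsto w_{D-k}$, $t\mapsto\pi/2-t$ preserves $W$, $R$, $T$ and $M$ on $(0,\pi/2)$, because $nD$ is even.

**Lemma 7.** $c\le J\le Cn$.

*Proof.* The upper bound follows from $W\le1$. For the lower bound, let $W(t^*)=1$, where by reflection $t^*\le\pi/4$. Put $\rho^*=\sin^2t^*$.

If $t^*>0$, then $P_{t^*}$ has mean $D\rho^*$ by (4.7). Jensen's inequality gives
$$W(t)=\mathbb E_{t^*}\Big[\Big(\frac{\sin t}{\sin t^*}\Big)^{X}\Big(\frac{\cos t}{\cos t^*}\Big)^{D-X}\Big]\ge e^{-D\,\mathrm{KL}(\rho^*\|\rho)/2}.$$
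If $t^*=0$, the same bound holds because $W(t)\ge\cos^Dt$. For $t^*<t\le t^*+1/n$,
$$\mathrm{KL}(\rho^*\|\rho)\le\frac{(\rho-\rho^*)^2}{\rho(1-\rho)}=\frac{\sin^2(t-t^*)\sin^2(t+t^*)}{\sin^2t\cos^2t}\le\frac{16}{n^2}.$$
So $W^n\ge e^{-8}$ on an interval of length $1/n$. ∎

## 5. Proof of Theorem 1

Put $x=x(t)=n\min\{t,\pi/2-t\}$. Then $x\le n$ and $x^2/5\le v\le x^2$. We treat large and bounded $x$ separately.

### 5.1 Away from the endpoints

Call $t$ *good* if $x\ge3$ and $W(t)^n\ge e^{-\sqrt x}$.

**Lemma 8.** *There are an absolute constant $C_0\ge3$ and a function $\epsilon(x)\to0$ as $x\to\infty$, independent of $n$ and $w$, with the following property. If $t$ is good and $\mathbf X=(X_1,\dots,X_n)\sim P_t^{\otimes n}$, then*
$$|R(t)|\le C_0,\qquad \mathbb E\big|f_0(\mathbf X)-H(t)\mathbf 1_{\rm even}(\mathbf X)\big|\le\epsilon(x).$$

*Proof.* Put $\theta=\sqrt x/n$. Then $1/n\le\theta\le n^{-1/2}$ and $\theta/\sigma^2\le5x^{-3/2}\le1$. We have $W(t)\ge e^{-\theta}$, and $e^z\le1+z+z^2$ for $|z|\le1$. So (4.1) gives
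$$\mathbb Ee^{sY}\le e^{\theta+2\sigma^2s^2}\qquad(|s|\le1/2).$$
Taking $s=\pm\sqrt\theta/(2\sigma)$ and using Jensen's inequality gives $|\mathbb EY|\le3\sigma\sqrt\theta$. Taking $s=\pm1/(2+2\sigma)$ gives
$$\mathbb E\Big[\cosh\frac{Y}{2+2\sigma}-1\Big]\le\frac{C\sigma^2}{(1+\sigma)^2}.$$
Hence, for $y\ge1$,
$$\mathbb EY^2\le C\sigma^2,\qquad\mathbb EY^4\le C\sigma^2(1+\sigma)^2,\qquad\mathbb P\big(|Y|>(2+2\sigma)y\big)\le C\sigma^2e^{-y}.\tag{5.1}$$
Now (4.7) gives $|R(t)|\le C_0$.

For the second claim, consider any sequence of triples $(n,w,t)$ with $t$ good and $x\to\infty$. Then $n,v\to\infty$, $\theta\to0$ and $\theta/\sigma^2\to0$. By (4.7), $R(t)=\mathbb EY^2/\sigma^2+o(1)$.

Let $Y_i=X_i-D\rho$, and let $\bar Y$ be their average. We have $\mathbb E\bar Y^2\le C\sigma^2\theta$, so $\bar Y/\sigma\to0$ and $\bar Y/\sigma^2\to0$ in probability. Let $\hat\sigma,\hat v$ correspond to the empirical density $\rho+\bar Y/D$. Since $|\hat\sigma^2-\sigma^2|\le|\bar Y|$, we have $\hat\sigma/\sigma\to1$ in probability.

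By (5.1), the variance of $\sum Y_i^2/(n\sigma^2)$ is $O(1/v+1/n)$. Therefore
$$r(\mathbf X)=\frac{\sum Y_i^2-n\bar Y^2}{D\hat\sigma^2}=R(t)+o_{\mathbb P}(1).$$
Also by (5.1), $\max|Y_i|\le4(1+\sigma)\log v$ with probability $1-O(1/v)$. Thus $\max|Y_i-\bar Y|\le(1+\hat\sigma)\log^2\hat v$ with probability tending to one.

Lemma 3(ii) now shows that $f_0(\mathbf X)-H(t)\mathbf 1_{\rm even}(\mathbf X)\to0$ in probability. This variable is bounded, so it also tends to zero in $L^1$. ∎

If $x\ge3$ and $t$ is not good, then $W(t)^n<e^{-\sqrt x}$. So for $A\ge3$,
$$\kappa\int_{x(t)\ge A}\sum_d\big|f_0(d)-H(t)\mathbf 1_{\rm even}(d)\big|\prod_ia_{d_i}(t)\,dt\le J\sup_{x\ge A}\epsilon(x)+C\int_A^\infty e^{-\sqrt x}dx.\tag{5.2}$$
By Lemma 7, the right side is at most $\epsilon_1(A)J$, where $\epsilon_1(A)\to0$ as $A\to\infty$, uniformly in $n$ and $w$.

### 5.2 Near the endpoints

For bounded $x$, the functions $T$ and $M$ need not be close. We compare their integrals.

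**Lemma 9.** *Every sequence of pairs $(n,w)$ with $n\to\infty$ has a subsequence along which:*

*(i) either $W(x/n)^n\to0$ for every $x>0$, or $R(x/n)$ converges to a point of $[1,2]$ for every $x>0$;*

*(ii)* $\displaystyle\lim_{A\to\infty}\limsup_{n\to\infty}\frac\kappa J\Big|\int_0^{A/n}(T-M)\,dt\Big|=0$.

*Proof.* For fixed $x>0$, (4.2) gives
$$a_2(x/n)=O(1/n),\qquad\sum_{k\ge3}k^2a_k(x/n)=O(n^{-3/2}).\tag{5.3}$$
Since $w_0=W(0)\le1$, we may assume that $w_0^n\to z\in[0,1]$.

Suppose $z=0$. Then $n(1-w_0)\to\infty$. At $t=x/n$, (4.1) with $e^s=2$ gives $a_0+2a_1\le1+O(1/n)$. Hence $W(x/n)\le(1+w_0)/2+O(1/n)$, and $W(x/n)^n\to0$. Both claims follow, (ii) by bounded convergence and Lemma 7.

Suppose $z>0$. Then
$$a_0(x/n)=1+\frac{\log z-x^2/2+o(1)}n,$$
while $a_1(x/n)=(1+o(1))w_1x$ and $a_2(x/n)=(1+o(1))w_2x^2/2$. From $W(1/n)\le1$ we get $w_1,w_2=O(1/n)$. Pass to a subsequence with $nw_1\to b$ and $nw_2\to\alpha$. For every real $x$,
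$$W(x/n)^n\to z\,e^{bx-(1-\alpha)x^2/2}.\tag{5.4}$$
Since $W\le1$, we have $\alpha\le1$.

At $t=x/n$ with $x>0$, (5.3) gives $n\mathbb EX\to bx+\alpha x^2$ and $n\operatorname{Var}X\to bx+2\alpha x^2$. Also $nD\rho\to x^2$ and $n\sigma^2\to x^2$. So $R(x/n)\to1+\alpha$ by (4.7), proving (i).

If $\alpha=1$, then $J\to\infty$ by (5.4) and Fatou's lemma. Since $T,M\le2$, (ii) follows.

Now let $\alpha<1$. We have
$$M(x/n)\to M_\infty(x):=z\cosh(bx)\,e^{-(1-\alpha)x^2/2-\alpha/2-\alpha^2/4}.$$
Under $P_{x/n}^{\otimes n}$, the numbers of ones and twos converge to independent Poisson variables with means $bx$ and $\alpha x^2/2$. With probability tending to one there is no larger entry.

Let $g_{ij}$ be the number of graphs on $i+j$ labelled vertices in which the first $i$ have degree 1 and the others have degree 2. For even $i$, (2.4) shows that a sequence with $i$ ones, $j$ twos and all other entries zero has $f_0\to2^jg_{ij}/(i+2j-1)!!$. Since $f_0$ is bounded,
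$$T(x/n)\to T_\infty(x):=z\,e^{-x^2/2}\sum_{i\text{ even}}\sum_{j}\frac{g_{ij}b^i\alpha^j}{i!\,j!}\,\frac{x^{i+2j}}{(i+2j-1)!!}.$$
The graphs counted by $g_{ij}$ are disjoint unions of paths and cycles. Gaussian moments and the exponential formula therefore give
$$\sqrt{\frac2\pi}\int_0^\infty T_\infty=z\sum_{i,j}\frac{g_{ij}b^i\alpha^j}{i!\,j!}=z\exp\Big(\frac{b^2}{2(1-\alpha)}+\sum_{j\ge3}\frac{\alpha^j}{2j}\Big).$$
A Gaussian integral gives
$$\sqrt{\frac2\pi}\int_0^\infty M_\infty=\frac z{\sqrt{1-\alpha}}\exp\Big(\frac{b^2}{2(1-\alpha)}-\frac\alpha2-\frac{\alpha^2}4\Big).$$
These are equal and finite, so (ii) follows by bounded convergence on $[0,A]$. ∎

### 5.3 Completion of the proof

To prove (a)–(c) uniformly, it suffices to show that every sequence of pairs $(n,w)$ satisfying (P), with $n\to\infty$, has a subsequence along which they hold with absolute constants. Choose the subsequence so that Lemma 9 and its reflection both hold.

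**(a) and (b).** By (4.6), (5.2), Lemma 7 and Lemma 9(ii),
$$Z=\widehat Z+o(J).$$
Clearly $\widehat Z\le2J$. We show that $\widehat Z\ge cJ$.

Let $U$ be the set of $t\in(0,\pi/2)$ with $W(t)^n\ge n^{-2}$ and $|R(t)|\le C_0$. Under $P_t^{\otimes n}$ the sum is even with probability
$$\tfrac12\big(1+(2P_t(2\mathbb Z)-1)^n\big).$$
By (P), this is at least $(1-e^{-2})/2>1/3$ whenever $W(t)^n\ge n^{-2}$. Hence $M\ge cW^n$ on $U$.

Next, $\kappa\int_{U^c}W^n\to0$. The points with $W^n<n^{-2}$ contribute $O(1/n)$. The points with $|R|>C_0$ and $x\ge A$ are not good, so they contribute at most $C\int_A^\infty e^{-\sqrt x}dx$. For each fixed $A$, the points with $|R|>C_0$ and $x<A$ contribute $o(1)$, by Lemma 9(i) and bounded convergence.

Thus $\widehat Z\ge c(J-o(1))$. With Lemma 7, this proves (a) and (b).

**(c).** By (a) and $\widehat Z\asymp J$, it suffices to show that $\sum|g(d)w(d)-\widehat ZQ(d)|=o(J)$ over the stated range. The sequences that are not tame contribute $O(n^{-10})$ to $\sum g(d)w(d)$. Apart from that error, the sum is at most
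$$\kappa\int_0^{\pi/2}\sum_{\omega_n\le m(d)\le N-\omega_n}\big|f_0(d)-H(t)\mathbf 1_{\rm even}(d)\big|\prod_ia_{d_i}(t)\,dt.$$
By (5.2), the region $x\ge A$ contributes at most $\epsilon_1(A)J$. For $t\le A/n$, (4.1) with $s=1$ gives
$$\sum_{m(d)\ge\omega_n}\prod_ia_{d_i}(t)\le e^{-2\omega_n}(1+7\rho)^N\le e^{4A^2-2\omega_n}\to0.$$
The other endpoint is symmetric. Let $n\to\infty$ and then $A\to\infty$.

**(d).** We may assume $\eta\ge n^{-1/2}$, since otherwise the bound is trivial. Fix $m$ and use (4.3).

If $W(t_m)<e^{-\eta^2}$, then by (4.4) the total weight of graphs with $m$ edges is at most
$$4(e^{-\eta^2}+\zeta)^n\le8e^{-\eta^2n}.$$
Otherwise, the law $\widehat P_m(k)=\hat a_{m,k}/\widehat W_m$ is within total variation distance $e\zeta\le\eta/4$ of $P_{t_m}$. Apply Hoeffding's inequality to $\widehat P_m^{\otimes n}$ at each of the $n$ possible thresholds. The graphs with $m$ edges and $d_K(\pi(G),P_{t_m})>\eta$ then have total weight at most
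$$4\widehat W_m^n\cdot2n\,e^{-2n(3\eta/4)^2}\le16n\,e^{-\eta^2n}.$$
Sum over $m$ and divide by $Z\ge c$.

**(e).** Apply (4.5) with $y=60\log n$, divide by $Z\ge c$, and use (2.1) with $\sigma^2\le\bar d$. ∎

## 6. Fixed $S$ and bounded average degree

Fix a nonempty $S\subseteq\mathbb Z_{\ge0}$, and let $p=\lambda_n/n$ with $\lambda_n\to\lambda\in(0,\infty)$. As in [6], take $n$ even if all elements of $S$ are odd.

Let $E_0$ be the set of maximisers of $\psi$ on $[0,\infty)$. It is finite and nonempty, because $\phi(\mu)e^{-\mu^2/2\lambda}$ is analytic, positive for $\mu>0$, and tends to zero at infinity.

For $\hat\mu\in E_0$ put $\beta=\lambda\phi''(\hat\mu)/\phi(\hat\mu)$. Put $\chi=2$ if $\hat\mu>0$ and all elements of $S$ have the same parity, and $\chi=1$ otherwise. For a small fixed $\varepsilon>0$, define
$$Z_{\hat\mu}=q^N\,\chi\,e^{\hat\mu^2/2-\beta/2-\beta^2/4}\sqrt{\frac n{2\pi\lambda}}\int_{\hat\mu-\varepsilon}^{\hat\mu+\varepsilon}\phi(\mu)^ne^{-n\mu^2/(2\lambda_n)}\,d\mu.\tag{6.1}$$

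**Theorem 10.** *With no uniqueness assumption,*
$$\mathbb P(G(n,p)\text{ is an $S$-graph})\sim\sum_{\hat\mu\in E_0}Z_{\hat\mu}.$$
*For each $\hat\mu\in E_0$, with probability $Z_{\hat\mu}/\sum_{\mu'\in E_0}Z_{\mu'}+o(1)$, the law $\pi(G_{n,p;S})$ is within $o(1)$ of $\mathrm{Po}_S(\hat\mu)$, in total variation and in any fixed moment.*

*Proof.* Substitute $\mu=D\sqrt{p/q}\,\tan t$. Then $W(t)=(q\cos^2t)^{D/2}\phi_n(\mu)$, where, locally uniformly in $\mu\in\mathbb C$,
$$\phi_n(\mu)=\sum_{k\in S}\binom Dk\frac{\mu^k}{D^k}=\phi(\mu)-\frac{\mu^2\phi''(\mu)}{2n}+O(n^{-2}).$$
So $W\to e^{-\lambda/2}\phi(\mu)e^{-\mu^2/2\lambda}$ locally uniformly. By (1.1), $W$ is uniformly small when $\mu$ is large.

Consequently $\Lambda$ has a positive limit. Outside any fixed neighbourhood of $E_0$, the ratio $W/\Lambda$ stays bounded away from 1. Near $E_0$, the smallest even element of $S$, if there is one, has $P_t$-probability bounded below. Thus (P) holds. By Theorem 1(a,b), only neighbourhoods of $E_0$ contribute to $\widehat Z$.

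On these neighbourhoods put $y=\mu^2/\lambda$ and $\beta(\mu)=\lambda\phi''(\mu)/\phi(\mu)$. Expanding $\phi_n^n$ and $\cos^{2N}t=(1+\mu^2q/(D^2p))^{-N}$ gives
$$W(t)^n=q^N\phi(\mu)^ne^{-n\mu^2/(2\lambda_n)}\exp\Big(-\frac{y\beta(\mu)}2-\frac{(1-\lambda)y}2+\frac{y^2}4+o(1)\Big).$$
Also $R(t)\to2+\lambda\psi''(\mu)$ and $\frac\kappa2\,dt\sim\sqrt{n/(2\pi\lambda)}\,d\mu$, uniformly.

We have $\psi'(\hat\mu)=0$. This holds also when $\hat\mu=0$, since $\psi'(0)=\phi'(0)\ge0$. Hence $2+\lambda\psi''(\hat\mu)=1+\beta-y$. At $\hat\mu$, the product of $H$ and the last exponential factor above therefore tends to $e^{\hat\mu^2/2-\beta/2-\beta^2/4}$. Each local integral concentrates at $\hat\mu$, so we may replace that product by this value.

It remains to account for $W(-t)^n$. If $\hat\mu>0$, it equals $W(t)^n$ when all elements of $S$ have the same parity, and is exponentially smaller otherwise. If $\hat\mu=0$, it supplies the integral over $[-\varepsilon,0]$. This proves the first assertion.

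The same computation shows that, in the construction of $Q$, the parameter $\mu$ is within $o(1)$ of $\hat\mu$ with the stated probability. Given $\mu\to\hat\mu$, the law $P_t$ converges to $\mathrm{Po}_S(\hat\mu)$ with all moments. The parity event has probability at least $1/3$. The law of large numbers therefore gives the second assertion under $Q$.

To transfer it to the graph, apply Theorem 1(c) with $\omega_n=\log n$. Sequences with $m(d)>N-\omega_n$ have vanishing probability under both laws. For the graph this follows from $Z=e^{-O(n)}$ and the binomial tail of $e(G(n,p))$. Hence the event $m(d)<\omega_n$ has the same probability under both laws, up to $o(1)$. On that event the empirical law is within $o(1)$ of the point mass at zero, with all fixed moments. ∎

If $E_0=\{\hat\mu\}$, Theorem 10 gives parts (i), (ii) and (iv) of [6, Theorem 2.1]. The exponential concentration in part (iii) follows from Theorem 1(d) with a small fixed $\eta$. Indeed, $W(\tau)\ge e^{-\eta^2}\Lambda$ forces $P_\tau$ close to $\mathrm{Po}_S(\hat\mu)$, and on the integers Kolmogorov closeness to a fixed law implies closeness in total variation.

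Grimmett and Janson ask whether, for fixed $\lambda$, all three behaviours of [6, Remark 2.2] can occur: a pure phase, a mixture of phases, and oscillation with $n$. Oscillation cannot occur.

**Corollary 11.** *If $\lambda_n\equiv\lambda$, then $\pi(G_{n,p;S})$ always converges in distribution. The limit is supported on exactly those $\mathrm{Po}_S(\hat\mu)$, $\hat\mu\in E_0$, for which $\psi-\psi(\hat\mu)$ vanishes at $\hat\mu$ to the highest order.*

*Proof.* Each $\hat\mu$ is a two-sided local maximum; for $\hat\mu=0$ this follows from $|\phi(-\mu)|\le\phi(\mu)$. So the order of vanishing is an even number $2r$. Laplace's method in (6.1) gives $Z_{\hat\mu}\sim C_{\hat\mu}\,n^{1/2-1/(2r)}q^Ne^{n\psi(\hat\mu)}$, where
$$C_{\hat\mu}=\frac{\chi\,e^{\hat\mu^2/2-\beta/2-\beta^2/4}}{\sqrt{2\pi\lambda}}\cdot\frac{\Gamma(1/(2r))}r\Big(\frac{(2r)!}{|\psi^{(2r)}(\hat\mu)|}\Big)^{1/(2r)}.$$
The value $\psi(\hat\mu)$ is the same throughout $E_0$. By Theorem 10, the limiting weights are proportional to $C_{\hat\mu}$ on the maximisers with largest $r$, and zero on the others. ∎

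They also ask [6, Problems 4.16(i)] whether a continuous phase transition can occur with $\hat\mu>0$, at a stationary inflection point of $\hat\lambda(\mu)=\mu\phi(\mu)/\phi'(\mu)$. It can, and the fluctuations in the following example have the quartic form familiar from the critical Curie–Weiss model.

**Corollary 12.** *The set $S=\{2,8\}$ has such a transition at $\lambda_c=10080^{1/3}/4$. At $p=\lambda_c/n$, the variable $(e(G_{n,p;S})-2n)/n^{3/4}$ converges in distribution to the law with density proportional to $e^{-y^4/48}$.*

*Proof.* Let $\nu=\mu\phi'/\phi\in(2,8)$ be the mean of $\mathrm{Po}_S(\mu)$, and let $s=\log\mu$. Then $\hat\lambda=\mu^2/\nu$, and
$$\frac{d\nu}{ds}=(\nu-2)(8-\nu),\qquad\frac{d\log\hat\lambda}{ds}=\frac{(\nu-4)^2}\nu,\qquad\frac{d\psi}{ds}=\nu\Big(1-\frac{\hat\lambda}\lambda\Big).$$
Thus $\hat\lambda$ is strictly increasing, with a single stationary point at $\nu=4$. There $\mu^6=10080$ and $\hat\lambda=\lambda_c$. Its inverse function $\hat\mu(\lambda)$ is positive and continuous, but is not differentiable at $\lambda_c$.

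At $\lambda=\lambda_c$, as $\nu\to4$, the same equations give
$$\log\frac{\hat\lambda}{\lambda_c}\sim\frac{(\nu-4)^3}{96},\qquad\psi(\mu)-\psi(\hat\mu)\sim-\frac{(\nu-4)^4}{768}.$$
By the proof of Theorem 10, in the construction of $Q$ the variable $n^{1/4}(\nu-4)$ has a limiting density proportional to $e^{-u^4/768}$. Given $\mu$, we have $m(d)=n\nu/2+O_{\mathbb P}(\sqrt n)$. Put $y=u/2$ and apply Theorem 1(c). ∎

When $0\notin E_0$, formulas of this section could also be approached by summing the count in [14] over $m$. Theorem 1 cannot be obtained that way, since it lets the density and the allowed degrees vary arbitrarily with $n$.
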